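# Rigidity of hyperbolic automorphisms of the rotation algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fourier transform of the irrational rotation algebra belongs to an action of $SL(2,\mathbb Z)$. We study the automorphism given by a single hyperbolic matrix, with eigenvalue $\lambda$. For every $\theta\notin\mathbb Q(\lambda)$, its invariant von Neumann subalgebras are the scalars, rotation subalgebras and noncommutative spheres. Its centralizer is virtually cyclic, and its conjugacy class on the hyperfinite II$_1$ factor determines $\theta$ and the matrix up to the obvious changes of basis. For irrational $\theta\in\mathbb Q(\lambda)$ there are uncountably many invariant subalgebras and the centralizer contains a flow. In every dimension we characterize the hyperbolic automorphisms of noncommutative tori whose powers leave only toroidal orbifolds invariant.

## §1. Introduction

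Fix an irrational number $\theta$ and write $e(t)=e^{2\pi it}$. The rotation algebra $A_\theta$ has unitary generators with $VU=e(\theta)UV$. Its weak closure $R_\theta$ in the trace representation is the hyperfinite II$_1$ factor. The unitaries $U_m=e(\theta m_1m_2/2)U^{m_1}V^{m_2}$, $m\in\mathbb Z^2$, satisfy
$$U_mU_k=e(\theta[m,k]/2)\,U_{m+k},\qquad [m,k]=m_2k_1-m_1k_2 .$$
Hence $\alpha_g(U_m)=U_{gm}$ defines an action of $SL(2,\mathbb Z)$, due to Watatani [25] and Brenken [7]. The quarter turn gives the Fourier transform $\sigma$, and $\sigma^2$ is the flip.

A basic structural question is which subalgebras these automorphisms leave invariant. For those of finite order the aim has been to find many. The flip preserves an inductive limit decomposition into circle algebras [22], and its fixed point algebra, the noncommutative sphere, is AF [6]. Elliott asked for corresponding results for $\sigma$. With that problem in view, Walters [23] constructed flip invariant projections orthogonal to their Fourier transforms; see [10, 24] for later work. In this paper we take up the question for hyperbolic $g$, that is, for $|\operatorname{tr}g|>2$. Unless $\theta$ lies in one quadratic field, we find all the invariant von Neumann subalgebras.

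Subalgebras will always contain the unit, and $N$ is *invariant* under $\alpha$ if $\alpha(N)=N$. There are two evident families. For a finite index subgroup $\Sigma\subset\mathbb Z^2$ with $g\Sigma=\Sigma$, let $R_\theta(\Sigma)$ be generated by the $U_m$, $m\in\Sigma$. For a character $s$ of $\Sigma$ with $s\circ g=s$, let $R_\theta(\Sigma,s)\subset R_\theta(\Sigma)$ be the sphere fixed by the flip $U_m\mapsto s(m)U_{-m}$.

**Theorem 1.1.** *Let $g\in SL(2,\mathbb Z)$ be hyperbolic with eigenvalue $\lambda$. The following are equivalent.*

(a) *$\theta\notin\mathbb Q(\lambda)$.*

(b) *The only $\alpha_g$-invariant von Neumann subalgebras of $R_\theta$ are $\mathbb C$, the algebras $R_\theta(\Sigma)$, and the algebras $R_\theta(\Sigma,s)$.*

(c) *There are only countably many $\alpha_g$-invariant von Neumann subalgebras.*

(d) *Every automorphism of $R_\theta$ commuting with $\alpha_g$ has the form $U_m\mapsto s(m)U_{hm}$, where $h\in SL(2,\mathbb Z)$ commutes with $g$ and $s$ is a $g$-invariant character of $\mathbb Z^2$.*

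Apart from $\mathbb C$, the algebras in (b) are II$_1$ factors. So under (a) no other abelian, finite dimensional or type I C\*-subalgebra is invariant. Moreover, the single automorphism $\alpha_g$ singles out the unitaries $U_m$ inside the hyperfinite factor.

**Theorem 1.2.** *Let $\theta\notin\mathbb Q(\lambda)$. Let $L_\mu(G)$ be a twisted group von Neumann algebra of any discrete group, and let $\delta$ be an automorphism permuting its canonical unitaries up to scalars. Then every normal unital embedding $\Psi:L_\mu(G)\to R_\theta$ with $\Psi\delta=\alpha_g\Psi$ sends each canonical unitary to a scalar multiple of some $U_m$.*

This settles the conjugacy problem for these automorphisms.

**Corollary 1.3.** *Let $\theta\notin\mathbb Q(\lambda)$.*

(i) *$(R_\theta,\alpha_g)$ is conjugate to $(R_{\theta'},\alpha_h)$ if and only if there is $\rho\in GL(2,\mathbb Z)$ with $h=\rho g\rho^{-1}$ and $\theta'\equiv(\det\rho)\,\theta \bmod 1$.*

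(ii) *For $g=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, the normalizer of $\langle\alpha_g\rangle$ in $\operatorname{Aut}R_\theta$ is generated by $\alpha_g$ and the Fourier transform.*

*Proof.* (i) By Theorem 1.2, a conjugacy sends $U_m$ to a multiple of $U_{\rho m}$ for some $\rho\in GL(2,\mathbb Z)$. Equivariance and the commutation relations give the two conditions. Conversely, given $\rho$ there is an isomorphism of this form. It carries $\alpha_g$ to a map $U_m\mapsto s(m)U_{hm}$ with $s$ a character. Since $\det(h-1)\ne0$, conjugation by a suitable map $U_m\mapsto t(m)U_m$ removes $s$.

(ii) Here $\det(g-1)=-1$, so the only invariant character is trivial. The centralizer of $g$ in $SL(2,\mathbb Z)$ is $\{\pm g^n\}$, and $\sigma\alpha_g\sigma^{-1}=\alpha_g^{-1}$. Now apply Theorem 1.1(d). ∎

For almost every $\theta$ the classification holds for C\*-subalgebras too.

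**Theorem 1.4.** *Suppose that the forward $g$-orbit of $(\theta,0)$ is dense in $\mathbb R^2/\mathbb Z^2$, as it is for almost every $\theta$. Then every $\alpha_g$-invariant C\*-subalgebra of $A_\theta$ is $N\cap A_\theta$ for one of the algebras $N$ in Theorem 1.1(b).*

The commutative case is quite different. There hyperbolic automorphisms of the 2-torus are classified measurably by entropy alone [1], and they have factors of every smaller entropy [20]. Our $\alpha_g$ all have countable Lebesgue spectrum, and by Connes [8] they are all outer conjugate on the hyperfinite factor. The recent C\*-algebraic classification in [11] likewise concerns cocycle conjugacy. The results above instead resemble Ratner's rigidity theorems for horocycle flows [18] and Witte's description of the quotients of unipotent translations [26].

Earlier work on $\alpha_g$, the quantized cat map, has centred on entropy and invariant states. For certain $\theta\in\mathbb Q(\lambda)$ it is asymptotically abelian and a K-system [5, 14]. For almost every $\theta$ the trace is its only invariant state ([13], [15, §11.5]). The rigidity results closest to ours use nonamenable groups [3, 12, 16] or proper endomorphisms, as in Powers' classification of binary shifts [17].

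Theorem 1.1 comes from a result valid in all dimensions. Let $M$ be the von Neumann algebra of a noncommutative torus, with unitaries $U_m$, $m\in\mathbb Z^d$, and relations $U_mU_k=c(m,k)U_kU_m$. An automorphism $\alpha$ is *affine*, with linear part $g$, if $\alpha(U_m)\in\mathbb T\,U_{gm}$ for all $m$. It is *hyperbolic* if $g$ has no eigenvalue of modulus one. We call a hyperbolic affine automorphism *anisotropic* if there are no $m\neq0$ and $r\ge1$ with
$$c(g^{rn}m,m)\to1\qquad(n\to\infty).$$
A *toroidal orbifold* in $M$ is the fixed point algebra of a finite group of affine automorphisms of a subalgebra $\{U_m:m\in\Sigma\}''$, where $\Sigma\subset\mathbb Z^d$ is a subgroup.

**Theorem 1.5.** *For a hyperbolic affine automorphism $\alpha$ of $M$ the following are equivalent.*

(i) *$\alpha$ is anisotropic.*

(ii) *Every von Neumann subalgebra invariant under a positive power of $\alpha$ is a toroidal orbifold.*

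(iii) *Only countably many von Neumann subalgebras are invariant under a positive power of $\alpha$.*

*Remark.* In the anisotropic case, all equivariant isomorphisms between these orbifolds are also affine (Theorem 4.2). The plan of deducing such statements from a description of joinings is taken from Ratner [18] and Veech [21]; see [4] for joinings of von Neumann algebras. The description we need is proved in §3. It comes from comparing weak limits of the powers of $\alpha$ with an orbit on the ordinary dual torus.

## §2. Preliminaries

Let $\Gamma$ be a free abelian group of finite rank. A noncommutative torus over $\Gamma$ is a twisted group C\*-algebra $A$ of $\Gamma$. It is generated by unitaries with $U_0=1$ and $U_mU_k\in\mathbb T\,U_{m+k}$. Their commutators $c(m,k)$ form an alternating bicharacter. The elements of $\mathbb T\,U_m$ are called *monomials*.

Let $\tau$ be the canonical trace and $M$ the weak closure of $A$ on $L^2(M)=\ell^2(\Gamma)$. Each $x\in M$ has an expansion $\sum\hat x(m)U_m$, with support $\{m:\hat x(m)\neq0\}$. The support of a subalgebra is the union of the supports of its elements. For a subgroup $\Sigma$, the elements supported in $\Sigma$ form noncommutative tori $A(\Sigma)\subset M(\Sigma)$. Deleting the other coefficients defines a conditional expectation $A\to A(\Sigma)$.

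We write the dual torus $\hat\Gamma$ additively. It acts by the gauge automorphisms $\gamma_s(U_k)=s(k)U_k$. Put $\chi_m=c(m,\cdot)\in\hat\Gamma$, so that $\operatorname{Ad}U_m=\gamma_{\chi_m}$. An isomorphism of noncommutative tori is *affine* if it sends monomials to monomials. Two affine isomorphisms with the same linear part differ by a gauge automorphism. If $\alpha$ is an affine automorphism with linear part $g$, then $g$ preserves $c$, and with $\hat gs=s\circ g^{-1}$ we have
$$\alpha\gamma_s\alpha^{-1}=\gamma_{\hat gs},\qquad \chi_{gm}=\hat g\chi_m. \tag{2.1}$$

If $\alpha$ is hyperbolic, every nonzero vector of $\Gamma$ has an infinite orbit, so $\alpha$ fixes only the scalars. Hence $\tau$ is the only normal invariant state on an invariant subalgebra, and equivariant isomorphisms between such subalgebras preserve traces. Anisotropy passes to positive powers and to invariant subalgebras $M(\Sigma)$. Applying its definition to $bm$ shows that, for anisotropic $\alpha$ and $b\geq1$,
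$$c(g^nm,m)^b\to1\quad\Longrightarrow\quad m=0. \tag{2.2}$$

Next let $h$ be a hyperbolic automorphism of an ordinary torus $X=\mathbb R^d/\mathbb Z^d$, with stable and unstable subspaces $E^s$ and $E^u$. Write $\omega(x)$ for the set of limit points of $h^nx$ as $n\to+\infty$. We use three standard facts.

- The periodic points of $h$ are exactly the torsion points.
- Consequently, if $\omega(x)$ is finite, then $h^n(bx)\to0$ for some $b\ge1$.
- If $h^nx\to0$, then $x$ lies in the image of $E^s$, so the convergence is exponential.

For the last, lift $h^nx$ to vectors $v_n\to0$. The integer vectors $v_{n+1}-hv_n$ eventually vanish, and then $v_n\in E^s$.

The next lemma is a form of Schwartzman's theorem that infinite expansive systems have asymptotic pairs.

**Lemma 2.1.** *There is a compact symmetric set $C\subset X$, consisting of non-torsion points $v$ with $h^nv\to0$, such that a closed invariant set $Y$ is infinite if and only if $Y-Y$ meets $C$. In particular, an infinite closed invariant set contains a non-torsion point.*

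*Proof.* Choose a norm in which $h|E^s$ and $h^{-1}|E^u$ are strict contractions. Let $C$ be the image of $\{v\in E^s:1\le|v|\le\|h^{-1}\|\}$. A nonzero stable vector is not rational, so $C$ has no torsion points. If $y-y'\in C$, then $y$ or $y'$ is not periodic, so $Y$ is infinite.

Now suppose that $Y-Y$ misses $C$, and let $D$ be its preimage in $\mathbb R^d$. We claim that, for some $\varepsilon>0$, every vector of $D$ shorter than $\varepsilon$ lies in $E^u$. Otherwise take $v_i\to0$ in $D$ with nonzero stable components. Apply $h^{-1}$ to $v_i$ until its stable component first has norm at least $1$. The unstable components still tend to $0$, so a subsequence converges to a vector of $D$ lying over $C$. This proves the claim.

Cover $Y$ by $l$ subsets of diameter less than $\varepsilon$. By the claim, their images under $h^{-n}$ have diameters tending to $0$. These images cover $Y$, so $Y$ has at most $l$ points. ∎

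The letters $p,q,q'$ will denote free ultrafilters on $\mathbb N$. Put $px=\lim_{n\to p}h^nx$. The map $x\mapsto px$ is a group endomorphism of $X$ commuting with $h$, and $\omega(x)$ is the set of all $px$. The hypothesis of the next lemma is a form of weak almost periodicity; compare the results on subshifts in [2].

**Lemma 2.2.** *Suppose that $pqy=qpy$ for all $p,q$ and all $y\in\omega(x)$. If $\omega(x)$ is infinite, it contains a non-torsion point $y$ with $\omega(y)$ finite.*

*Proof.* By Lemma 2.1 and compactness, a chain of infinite closed invariant sets has infinite intersection. So $\omega(x)$ contains a set $Y$ that is minimal among infinite closed invariant sets. Choose $y,y'\in Y$ with $y-y'\in C$ and $y$ non-torsion. Then $py=py'$ for every $p$.

If $\omega(y)$ were infinite, it would equal $Y$. We could then write $y=py$ and $y'=qy$, and obtain
$$y=py=py'=pqy=qpy=qy=y'.$$
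This is impossible because $0\notin C$. ∎

For the rotation algebra we identify $\hat\Gamma$ with $\mathbb R^2/\mathbb Z^2$ by $v\mapsto e([v,\cdot\,])$. Then $\chi_m=\theta m$ and $\hat g=g$.

**Lemma 2.3.** *If $\theta\notin\mathbb Q(\lambda)$, then $\alpha_g$ is anisotropic. If $\theta\in\mathbb Q(\lambda)$, then for each $m$ there is $b\ge1$ with $\hat g^n\chi_{bm}\to0$ as $n\to\pm\infty$.*

*Proof.* Let $\nu$ be a linear form with coefficients in $\mathbb Q(\lambda)$ and kernel $E^s$. It maps $\mathbb Q^2$ bijectively onto $\mathbb Q(\lambda)$. The condition $b\theta m\in\mathbb Z^2+E^s$ says that $b\theta\nu(m)\in\nu(\mathbb Z^2)$. For $m\neq0$, it therefore holds for some $b\ge1$ exactly when $\theta\in\mathbb Q(\lambda)$. The same is true for $E^u$, which proves the second statement.

Suppose $c(g^{rn}m,m)\to1$ with $m\ne0$. Then also $c(g^{rn}m,g^rm)\to1$. Since $m$ and $g^rm$ generate a finite index subgroup, $g^{rn}(b\theta m)\to0$ in the torus for some $b\geq1$. Thus $b\theta m\in\mathbb Z^2+E^s$, and $\theta\in\mathbb Q(\lambda)$. ∎

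## §3. Supports of invariant states

Call $g$ *nondegenerate* if no quotient of two distinct eigenvalues is a root of unity. Every $g$ has a nondegenerate positive power. A nondegenerate $g$ is a polynomial in $g^r$ for each $r\ge1$, by holomorphic functional calculus. Hence a subspace invariant under $g^r$ is invariant under $g$.

For a state $\varphi$ on $A$, let $\Gamma_\varphi$ be the subgroup generated by $\{m:\varphi(U_m)\ne0\}$. This section proves the following result, in which anisotropy is not assumed.

**Theorem 3.1.** *Let $\alpha$ be a hyperbolic affine automorphism of $A$ with nondegenerate linear part $g$. Let $\varphi$ be an extreme point of the set of invariant states. Then there is $b\ge1$ such that*
$$c(g^nm,k)^b\to1\quad(n\to\infty)\qquad\text{for all } m,k\in\Gamma_\varphi .$$

We have $g\Gamma_\varphi=\Gamma_\varphi$, and $\varphi$ factors through the equivariant expectation onto $A(\Gamma_\varphi)$. Its restriction to that algebra is therefore still extreme. So we may assume that $\Gamma_\varphi=\Gamma$.

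Let $A$ act on the GNS space $H$ of $\varphi$, with cyclic vector $\xi$. Define a unitary $W$ by $Wx\xi=\alpha(x)\xi$. Let $\mathcal M$ be the von Neumann algebra generated by $A$ on $H$, and let $\mathcal Z$ be its centre. The vector $\xi$ is separating for $\mathcal Z$, so $\mathcal Z=L^\infty(\Omega)$ for a probability space whose integral is $y\mapsto\langle y\xi,\xi\rangle$. The automorphism $\operatorname{Ad}W$ preserves this integral. It is ergodic on $\mathcal Z$ because $\varphi$ is extreme.

For $y\in\mathcal Z$ we have $|\langle yU_k\xi,\xi\rangle|\le\langle|y|\xi,\xi\rangle$. So there is a unique $f_k\in\mathcal Z$ with
$$\langle yU_k\xi,\xi\rangle=\langle yf_k\xi,\xi\rangle\qquad(y\in\mathcal Z). \tag{3.1}$$
By uniqueness, $Wf_kW^*\in\mathbb T f_{gk}$. For $u\in\Omega$, let $\Gamma_u$ be the subgroup generated by $\{k:f_k(u)\ne0\}$.

**Lemma 3.2.** *There is $a\ge1$ with $a\Gamma\subset\Gamma_u$ for almost every $u$.*

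*Proof.* The group $\Gamma$ has countably many subgroups $\Sigma$. The indicator functions $P_\Sigma$ of the sets $\{u:\Gamma_u=\Sigma\}$ sum to $1$, and $WP_\Sigma W^*=P_{g\Sigma}$. The measure is finite and ergodic, so the $\Sigma$ with $P_\Sigma\ne0$ form one finite $g$-orbit.

Their rational spans are invariant under a power of $g$, hence under $g$, and so they coincide. This common span contains every $k$ with $\varphi(U_k)=\int f_k\neq0$. Thus each of these finitely many subgroups has finite index. ∎

For $s\in\hat\Gamma$ put
$$\mathcal M_s=\{z\in\mathcal M:\ zU_k=s(k)U_kz\ \text{ for all }k\},\qquad H_s=\overline{\mathcal M_s\xi}.$$
Each $H_s$ is invariant under $\mathcal Z$, and $U_m\xi\in H_{\chi_m}$. Also $W\mathcal M_sW^*=\mathcal M_{\hat gs}$, so $WH_s=H_{\hat gs}$.

**Lemma 3.3.** *If $H_s\cap H_t\ne0$, then $as=at$.*

*Proof.* For $z,w\in\mathcal M_s$, the element $w^*z$ is central. Hence (3.1) gives
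$$\langle U_kz\xi,w\xi\rangle=\overline{s(k)}\,\langle w^*zU_k\xi,\xi\rangle=\overline{s(k)}\,\langle f_kz\xi,w\xi\rangle .$$
By continuity, $\langle U_k\eta,\zeta\rangle=\overline{s(k)}\langle f_k\eta,\zeta\rangle$ for all $\eta,\zeta\in H_s$.

Let $0\ne\eta\in H_s\cap H_t$. Apply this formula for both $s$ and $t$, with $\zeta=f_k\eta$. It shows that $f_k\eta=0$ whenever $s(k)\ne t(k)$. The support projection of $\eta$ in $\mathcal Z$ is nonzero, and all these $f_k$ vanish on it. So $s$ and $t$ agree on $\Gamma_u$ for a set of $u$ of positive measure. By Lemma 3.2 they agree on $a\Gamma$. ∎

*Proof of Theorem 3.1.* We use the notation of §2 for $h=\hat g$. Let $L_p$ be the weak operator limit of $W^n$ along $p$. These limits lie in the abelian von Neumann algebra generated by $W$. So they are normal and commute with one another, and $L_p^*\xi=\xi$.

If $z\in\mathcal M_s$, the weak limit of $W^nzW^{-n}$ along $p$ lies in $\mathcal M_{ps}$ and sends $\xi$ to $L_pz\xi$. Thus
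$$L_pH_s\subset H_{ps}. \tag{3.2}$$

Fix $m$ with $\varphi(U_m)\ne0$, and put $\eta=U_m\xi$ and $x=\chi_m$. No product of operators $L_p$ annihilates $\eta$, because such a product does not change $\langle\eta,\xi\rangle=\varphi(U_m)$. In particular, $L_pL_qL_{q'}\eta=L_qL_pL_{q'}\eta$ is a nonzero vector of $H_{pqq'x}\cap H_{qpq'x}$. By Lemma 3.3,
$$pqy=qpy\qquad\text{for all }y\in\omega(ax).$$

Suppose that $\omega(ax)$ is infinite. Lemma 2.2 gives $p$ such that $s=px$ is non-torsion and $\omega(as)$ is finite. Then $t=ps$ is a torsion point, since $at\in\omega(as)$. By (3.2),
$$L_p\eta\in H_s,\qquad L_p^2\eta\in H_t .$$

Choose $r\geq 1$ with $\hat g^rt=t$, and choose $j$ with $\{n:n\equiv j \bmod r\}\in p$. The normal operator $L=W^{-j}L_p$ is a weak limit of powers of $W^r$. The subspace $K=W^{-2j}H_t$ reduces $W^r$, hence reduces $L$, and it contains $L^2\eta$. So $L^2$ annihilates the component of $\eta$ orthogonal to $K$. Since $L$ is normal, $L$ annihilates that component too. Therefore $L\eta\in K$, and
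$$0\ne L_p\eta\in H_s\cap H_{\hat g^{-j}t}.$$
By Lemma 3.3, $s$ is a torsion point. This is a contradiction.

Hence $\omega(ax)$ is finite, and $\hat g^n(b\chi_m)\to0$ for some $b\ge1$. Finitely many such $m$ generate $\Gamma$, so a single $b$ works for every $m\in\Gamma$. By (2.1), this is the assertion. ∎

We shall apply the theorem to tensor products, and the following special case will control the two marginals.

**Lemma 3.4.** *Let $\alpha$ be anisotropic and $r\ge1$. Every $\alpha^r$-invariant state on $A$ equals $\tau$, and $\frac1J\sum_{j=0}^{J-1}\alpha^{rj}(x)\to\tau(x)1$ in norm for all $x\in A$.*

*Proof.* Pass to a power of $\alpha^r$ with nondegenerate linear part. By Theorem 3.1 and (2.2), each extreme invariant state $\varphi$ has $\Gamma_\varphi=0$, so it is $\tau$. The Krein–Milman theorem gives the first statement. If the second failed for a self-adjoint $x$, a limit of averages of suitable states would be an invariant state differing from $\tau$ at $x$. ∎

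## §4. Rigidity of invariant subalgebras

For a von Neumann subalgebra $N\subset M$, let $\Sigma_N$ be the subgroup generated by its support. Let $F_N$ be the group of affine automorphisms of $M(\Sigma_N)$ that fix $N$ pointwise.

**Lemma 4.1.** *The group $F_N$ is finite, and its elements are determined by their linear parts. If $\alpha$ is hyperbolic, only countably many toroidal orbifolds are invariant under a positive power of $\alpha$.*

*Proof.* Choose generators $k_1,\dots,k_l$ of $\Sigma_N$ and elements $x_i\in N$ with $\hat x_i(k_i)\ne0$. An element of $F_N$ sends $\hat x_i(k_i)U_{k_i}$ to a term of the same norm in the expansion of $x_i$. There are finitely many such terms, so $F_N$ is finite. A gauge automorphism in $F_N$ fixes each $U_{k_i}$, so it is trivial.

If $N=M(\Sigma)^F$ is a toroidal orbifold, then $F$ preserves $M(\Sigma_N)$ and restricts into $F_N$. Hence $N=M(\Sigma_N)^{F_N}$. If a power of $\alpha$ preserves $N$, it normalizes $F_N$, so a further power $\alpha^r$ commutes with $F_N$. Only finitely many affine automorphisms of $M(\Sigma_N)$ with a given linear part commute with $\alpha^r$, because $\hat g^r$ has finitely many fixed points. So there are only countably many possible pairs $(\Sigma_N,F_N)$. ∎

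**Theorem 4.2.** *For $i=1,2$, let $\alpha_i$ be an anisotropic automorphism of a noncommutative torus $M_i$, and let $N_i\subset M_i$ be an invariant von Neumann subalgebra. Then:*

(i) *$N_i=M_i(\Sigma_{N_i})^{F_{N_i}}$;*

(ii) *every isomorphism $\Psi:N_1\to N_2$ with $\Psi\alpha_1=\alpha_2\Psi$ extends to an affine isomorphism $M_1(\Sigma_{N_1})\to M_2(\Sigma_{N_2})$.*

*Proof.* We prove both statements assuming that $\Psi$ is given, since for (i) one can take the identity map. Restricting to subtori, we assume that $\Sigma_{N_i}=\Gamma_i$. Passing to a common power, we assume that $g_1\oplus g_2$ is nondegenerate. Write $U_k$ and $V_l$ for the canonical unitaries of $A_1$ and $A_2$.

Let $\bar A_2$ be the complex conjugate algebra. Then $A_1\otimes\bar A_2$ is a noncommutative torus over $\Gamma_1\oplus\Gamma_2$, with the hyperbolic affine automorphism $\alpha_1\otimes\bar\alpha_2$. By Lemma 3.4, an invariant state $\varphi$ restricts to the canonical trace on each factor. By the Cauchy–Schwarz inequality, it defines a contraction
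$$T_\varphi:L^2(M_1)\to L^2(M_2),\qquad \langle T_\varphi x,y\rangle=\varphi(x\otimes\bar y).$$

Let $\mathcal S$ be the compact convex set of invariant states with $T_\varphi x=\Psi(x)$ for all $x\in N_1$. Let $E:M_1\to N_1$ be the trace preserving expectation. The map $\Psi E$ is unital, completely positive and equivariant, so
$$\varphi_0(x\otimes\bar y)=\tau(\Psi E(x)\,y^*)$$
defines a state in $\mathcal S$ with $T_{\varphi_0}=\Psi E$. Since $\|\Psi(x)\|_2=\|x\|_2$, strict convexity of the Hilbert norm shows that $\mathcal S$ is a face of the set of invariant states.

Let $\varphi$ be an extreme point of $\mathcal S$. Theorem 3.1 then applies to $\varphi$. Together with (2.2), it shows that $\Gamma_\varphi$ meets both $\Gamma_1\oplus0$ and $0\oplus\Gamma_2$ trivially. So $\Gamma_\varphi$ is the graph of an injective homomorphism $\rho$ from a subgroup of $\Gamma_1$ into $\Gamma_2$. For $k$ in its domain,
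$$T_\varphi U_k=d(k)V_{\rho k},\qquad d(k)=\varphi(U_k\otimes\bar V_{\rho k}),$$
and $T_\varphi U_k=0$ for all other $k$.

The map $T_\varphi$ is isometric on $N_1$. So every $k$ in the support of $N_1$ lies in the domain of $\rho$ and has $|d(k)|=1$. The range of $\rho$ contains the support of $N_2=T_\varphi N_1$. Thus $\rho$ is an isomorphism of $\Gamma_1$ onto $\Gamma_2$.

The unitaries $w$ with $|\varphi(w)|=1$ are those having the GNS vector as an eigenvector. They form a group on which $\varphi$ is multiplicative. Since the support of $N_1$ generates $\Gamma_1$, this group contains every $U_k\otimes\bar V_{\rho k}$. If $U_kU_l=\mu_1U_{k+l}$ and $V_{\rho k}V_{\rho l}=\mu_2V_{\rho(k+l)}$, we obtain
$$d(k)d(l)=\mu_1\bar\mu_2\,d(k+l).$$
This says that $U_k\mapsto d(k)V_{\rho k}$ is multiplicative. Hence $T_\varphi$ is an affine isomorphism $\beta:M_1\to M_2$ extending $\Psi$, and (ii) follows.

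Every affine extension of $\Psi$ belongs to the finite set $\beta F_{N_1}$. By the Krein–Milman theorem, $\Psi E$ is a convex combination of these extensions. So $E=\beta^{-1}\Psi E$ is a convex combination of elements of $F_{N_1}$. Every element fixed by $F_{N_1}$ is therefore fixed by $E$, and lies in $N_1$. This proves (i). ∎

Lemma 4.1 and Theorem 4.2 give (i)$\Rightarrow$(ii)$\Rightarrow$(iii) in Theorem 1.5.

*Proof of* (a)$\Rightarrow$(b), (c), (d) *in Theorem 1.1.* By Lemma 2.3, $\alpha_g$ is anisotropic. Let $N\ne\mathbb C$ be invariant. Then $\Sigma_N$ has finite index, since $g$ has no rational eigenline.

Let $\rho$ be the linear part of an element of $F_N$. It preserves $c$, so $\det\rho=1$ because $\theta$ is irrational. It commutes with a power of $g$, so it is diagonal in a real eigenbasis of $g$. It has finite order, so $\rho=\pm1$. Thus $F_N$ is trivial or is generated by a single flip $U_m\mapsto s(m)U_{-m}$. This flip commutes with $\alpha_g$, so $s\circ g=s$.

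Theorem 4.2(i) now gives (b), and hence (c). Theorem 4.2(ii), with $N_1=N_2=R_\theta$, gives (d). ∎

Theorem 1.2 is a special case of the following result.

**Theorem 4.3.** *Let $\alpha$ be anisotropic. Let $\mathcal G$ be an $\alpha$-invariant group of unitaries in $M$, containing $\mathbb T$, such that $\tau$ vanishes on $\mathcal G\setminus\mathbb T$. Then $\mathcal G$ consists of monomials.*

*Proof.* Put $N=\mathcal G''$, and assume as before that $\Sigma_N=\Gamma$. By Theorem 4.2, $N$ contains $\sum_{f\in F_N}f(U_k)$ for every $k$. So its support contains every $k$ with trivial stabilizer in $F_N$. The remaining $k$ lie in finitely many subgroups of infinite index, and so form a set of density zero.

Fix $v\in\mathcal G$ and an ultrafilter $p$. Let $Y$ be the weak limit along $p$ of the unitary operators $\operatorname{Ad}\alpha^n(v)$ on $L^2(M)$. We claim that
$$YU_k=\psi(k)U_k,\qquad \psi(k)=\sum_m|\hat v(m)|^2\,(p\chi_m)(k). \tag{4.1}$$
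Indeed, the form $(y,z)\mapsto\langle\alpha^n(y)U_k\alpha^n(z)^*,U_{k'}\rangle$ is bounded by $\|y\|_2\|z\|_2$. So it suffices to find its limit for $y=U_m$ and $z=U_{m'}$. If $m\ne m'$, it vanishes for large $n$, since $g^n(m-m')$ leaves every finite set. If $m=m'$, it equals $\delta_{kk'}(\hat g^n\chi_m)(k)$. This proves (4.1).

On the other hand, each $\operatorname{Ad}\alpha^n(v)$ permutes the mutually orthogonal lines $\mathbb Cw$, $w\in\mathcal G$, which span $L^2(N)$. If the image of a line is constant on a set of $n$ belonging to $p$, then $Y$ maps the line isometrically onto that image. Otherwise $Y$ annihilates it. Distinct lines cannot have the same nonzero image. So $L^2(N)$ reduces $Y$, and $Y^*Y$ is a projection there.

It follows that $|\psi|^2-|\psi|^4$ vanishes on the support of $N$. This function is nonnegative and almost periodic, and it has mean zero. So it vanishes everywhere. By (4.1), $|\psi|^2$ is then the indicator function of the subgroup on which all the characters $p\chi_m$, $m\in\operatorname{supp}v$, agree. Its mean is at least $\sum|\hat v(m)|^4>0$, so this subgroup has finite index.

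Let $l=m-m'$ with $m,m'\in\operatorname{supp}v$. We have shown that $p\chi_l$ is a torsion point for every $p$. By Lemma 2.1, $\omega(\chi_l)$ is finite, so $\hat g^n(b\chi_l)\to0$ for some $b\geq1$. By (2.2), $l=0$. Hence $v$ is a monomial. ∎

## §5. Commuting flows

It remains to prove the converse implications in Theorems 1.1 and 1.5. When anisotropy fails, the iterates of a suitable monomial behave like the local terms of a Hamiltonian on a spin chain. We construct the resulting dynamics by Robinson's method [19].

**Proposition 5.1.** *Let $\alpha$ be a hyperbolic affine automorphism. Suppose that $\chi_m$ is non-torsion and that $\hat g^n\chi_m\to0$ as $n\to\pm\infty$. Then $\alpha$ commutes with a trace preserving flow $\beta_t$ on $A$ that is not affine for small $t\ne0$. Moreover, $M$ has uncountably many $\alpha$-invariant von Neumann subalgebras.*

*Proof.* The convergence is exponential, so
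$$\ell(k)=\sum_{n\in\mathbb Z}|1-c(g^nm,k)|$$
is finite for every $k$. The function $\ell$ is even, subadditive and $g$-invariant. Hence $\ell(k\pm g^nm)\le\ell(k)+\ell(m)$.

Put $h_J=\sum_{|n|\le J}\alpha^n(U_m+U_m^*)$. The commutator of $\alpha^n(U_m)^{\pm1}$ with $U_k$ is a multiple of $U_{k\pm g^nm}$ of norm $|1-c(g^nm,k)|$. By induction, the norms of all $j$-fold commutators of $U_k$ with the unitaries $\alpha^n(U_m)^{\pm1}$ have sum at most
$$2^j\prod_{i=0}^{j-1}\bigl(\ell(k)+i\,\ell(m)\bigr).$$
Suppose $2|t|\ell(m)<1$. Then the commutator series for $e^{ith_J}U_ke^{-ith_J}$ is dominated by a convergent series independent of $J$. So it converges in norm as $J\to\infty$.

This interval of $t$ does not depend on $k$. Therefore $\operatorname{Ad}e^{ith_J}$ converges pointwise on $A$ for small $t$, and by composition for all $t$. The limit is a continuous, trace preserving flow $\beta_t$. The limiting series is unchanged by $n\mapsto n+1$, so $\beta_t$ commutes with $\alpha$.

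The vectors $\pm g^nm$ are distinct. So the coefficient of $U_{k+m}$ in $\beta_t(U_k)$ has modulus $|t|\,|1-c(m,k)|+O(t^2)$, while the coefficient of $U_k$ tends to $1$. Choose $k$ with $c(m,k)$ of infinite order. Then $\beta_t$ is not affine for small $t\ne0$.

Finally, choose $b\ge1$ with $m\notin b\Gamma$. Since $c(m,bk)\ne1$, the same calculation gives $\beta_t(U_{bk})\notin M(b\Gamma)$ for small $t\neq0$. So the invariant subalgebras $\beta_t(M(b\Gamma))$ are pairwise distinct for $t$ in a small interval. ∎

*Completion of the proof of Theorem 1.1.* Let $\theta\in\mathbb Q(\lambda)$. Lemma 2.3 provides $m\ne0$ with $\hat g^n\chi_m\to0$ as $n\to\pm\infty$. The point $\chi_m=\theta m$ is non-torsion because $\theta$ is irrational. By Proposition 5.1, each of (b), (c) and (d) fails. ∎

*Completion of the proof of Theorem 1.5.* Suppose that $\alpha$ is not anisotropic. After passing to a power, we have $c(g^nm,m)\to1$ for some $m\ne0$. The same holds as $n\to-\infty$, since $c(g^{-n}m,m)=\overline{c(g^nm,m)}$. Replace $\Gamma$ by the subgroup generated by the orbit of $m$. Then $\hat g^n\chi_m\to0$ as $n\to\pm\infty$.

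If $\chi_m$ is non-torsion, Proposition 5.1 shows that (iii) fails. If $b\chi_m=0$ with $b\geq1$, then $c^b=1$, so $M(b\Gamma)$ is commutative. On this algebra $\alpha$ is conjugate to an ordinary hyperbolic toral automorphism, which is ergodic and has positive entropy. By Sinai's theorem [20], an ergodic transformation has Bernoulli factors of every smaller entropy. So (iii) fails in this case too. ∎

## §6. Invariant C\*-subalgebras

We conclude with the proof of Theorem 1.4. By ergodicity, almost every point of $\mathbb R^2/\mathbb Z^2$ has a dense forward orbit. The set of such points is a union of stable lines, and these lines are not horizontal. So the hypothesis holds for almost every $\theta$. By Lemma 2.3 it implies that $\theta\notin\mathbb Q(\lambda)$.

Write $\alpha=\alpha_g$, and let $B\subset A_\theta$ be an invariant C\*-subalgebra with weak closure $N\subset R_\theta$. We may assume $N\neq\mathbb C$. By Theorem 1.1, $N$ is $R_\theta(\Sigma)$ or $R_\theta(\Sigma,s)$.

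Let $v$ be any torsion point of $\hat\Gamma$. By hypothesis there is $p$ with $p\chi_{(1,0)}=v$. The homomorphism $l\mapsto p\chi_l$ commutes with $g$, and the orbit of $(1,0)$ generates a finite index subgroup. So this homomorphism has finite range. Choose $r\geq1$ such that $\hat g^r$ fixes the range pointwise. We claim that for $x,y,z\in A_\theta$,
$$\lim_{J\to\infty}\ \lim_{n\to p}\ \Bigl\|\frac1J\sum_{j=0}^{J-1}\alpha^{n+rj}(y)\,x\,\alpha^{n+rj}(z)^*-\sum_l\hat y(l)\overline{\hat z(l)}\,\gamma_{p\chi_l}(x)\Bigr\|=0. \tag{6.1}$$

Both expressions have norm at most $\|x\|\|y\|\|z\|$, so we may take $x=U_k$, $y=U_l$ and $z=U_{l'}$. The average is then
$$U_k\cdot\frac1J\sum_{j=0}^{J-1}c(g^{n+rj}l,k)\,\alpha^{n+rj}(U_lU_{l'}^*).$$
For each fixed $j$, the scalar coefficient tends to $(p\chi_l)(k)$ along $p$. By Lemma 3.4, the averages of $\alpha^{n+rj}(U_lU_{l'}^*)$ tend to $\delta_{ll'}1$ in norm, uniformly in $n$. This proves (6.1).

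Taking $x\in B$ and $y=z\in B$ gives
$$\sum_l|\hat y(l)|^2\,\gamma_{p\chi_l}(x)\in B .$$
This sum depends continuously on $y$, from the $L^2$-norm to the operator norm. So it lies in $B$ for all $y\in N$.

Fix $m=(b,0)\in\Sigma$ with $b\ge1$. In the two cases take $y=U_m$ and $y=U_m+s(m)U_{-m}$, respectively. As $v$ varies, the points $p\chi_m=bv$ are dense in $\hat\Gamma$. Hence for every $t\in\hat\Gamma$, the algebra $B$ is preserved by $\gamma_t$ in the first case and by $\gamma_t+\gamma_{-t}$ in the second.

Now integrate against $\overline{t(k)}$, where $k\in\Sigma$. For $x\in B$ we find that $B$ contains $\hat x(k)U_k$ in the first case and $\hat x(k)(U_k+s(k)U_{-k})$ in the second. Since $B$ is weakly dense in $N$, we can choose $x$ with $\hat x(k)\neq0$. These elements span a dense subspace of $N\cap A_\theta$, so $B=N\cap A_\theta$. ∎

*Remark.* We do not know whether Theorem 1.4 holds for every $\theta\notin\mathbb Q(\lambda)$. It fails for irrational $\theta\in\mathbb Q(\lambda)$, as the algebras $\beta_t(A(b\Gamma))$ from Proposition 5.1 show.
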